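\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\set}[1]{\underline{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert#1\Bigr\rVert}

\begin{document}

\title[A short proof of compound Poisson bounds]{A short proof of the
refined total variation bounds in the multivariate and compound
Poisson approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F05; secondary 60G50, 62E17}
\keywords{Compound Poisson approximation, Kerstan's method,
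orthogonality, signed measure, smoothness inequality}

\begin{abstract}
Roos (2017) bounded the total variation error made when a convolution
of probability measures is replaced by a compound Poisson distribution
or by a signed measure of arbitrary order $\ell$. We derive all of
these upper bounds from one norm estimate. Its core is the variance of
a sum of uncorrelated products, which takes the place of the
calculations with Charlier polynomials. The argument applies directly
to general distributions and involves no numerical optimization. The
numerically defined constants in the unrestricted bound are replaced
by the smaller values $4(\ell+1)(\ee+\frac12)^{\ell+1}$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{Aim of the paper}

A sum of independent random elements, each of which vanishes with high
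probability, is close in distribution to a compound Poisson law. Roos
\cite{R17} proved dimension-free total variation bounds for this
approximation and for its corrections of every order. His proof passes
through several technical lemmas and a table of optimized constants.
The purpose of this paper is to obtain his Theorems 1.1, 2.1 and 2.3
and his Corollary 2.7 from two short lemmas. One of the two bounds is
recovered exactly, and the other with better constants. No result of
\cite{R17} is used in the proofs of these bounds.

The rest of this section fixes the notation, describes the method and
recalls earlier results. The theorems are stated in
Section~\ref{s:main} and applied to point processes in
Section~\ref{s:pp}. All proofs are in Section~\ref{s:proofs}.

\subsection{Notation}

We work on a measurable Abelian semigroup $(\X,+,\mathcal A)$ with
zero element $0$; thus addition is commutative, associative and
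jointly measurable. The finite signed measures on $\X$ form a
commutative Banach algebra $\mathcal M$ under convolution and the
total variation norm $\norm{\cdot}$. Its unity is the Dirac measure
$\delta_0$. Products, powers and exponentials of measures are always
taken in this algebra. The set of probability measures is denoted by
$\mathcal F$. For a finite non-negative measure $\nu$, we put
\[
[\nu]=\nu-\nu(\X)\,\delta_0 .
\]
Then $[\nu]$ is additive in $\nu$, we have
$\norm{[\nu]}\le 2\nu(\X)$, and $\ee^{[\nu]}\in\mathcal F$ is the
compound Poisson distribution with intensity measure $\nu$. We write
$\set n=\{1,\dots,n\}$ and
\[
g(z)=2\int_0^1t\,\ee^{tz}\,\dd t=\frac{2\ee^z}{z^2}(\ee^{-z}-1+z).
\]

\subsection{On the method used}

The approximating signed measures are partial sums of an expansion
$F=\sum_kH_k$, which was introduced in \cite{R17} along the lines of
Kerstan \cite{K64} and Roos \cite{R99}. Everything therefore depends
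on bounding $\norm{H_k}$. We keep two devices from \cite{R17}: the
splitting of each measure according to the size of its density (the
simplest case, $u=0$, of Lemma 4.4 there), and the final summation
over~$k$. The other steps are replaced as follows.

The basic smoothness inequality, Lemma~\ref{l:smooth} below, was
proved for finite mixtures in \cite[Lemma 4.1]{R17} by means of
Charlier polynomials and a sequence of combinatorial rearrangements.
We regard the compound Poisson law as the limit of a sum of $N$
independent, identically distributed terms, and let the $m$ factors
act on $m$ different terms. Each of the $\binom Nm$ choices represents
the same signed measure, and the corresponding weights are
uncorrelated. Averaging them proves the inequality. This works for
arbitrary distributions, so the approximation argument outlined in
\cite{R17} for Corollary~2.7 is not needed.

For the bound without a smallness condition, we use only half of the
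compound Poisson law for smoothing and let the other half cancel the
signed exponentials in $H_k$ as far as it can. The resulting bound for
$\norm{H_k}$ is a geometric sequence. This replaces Lemma 4.3, the
three families of parameters in Lemma~4.4, Table~2 and Lemma~4.6 of
\cite{R17}, as well as the numerical solution of an equation for each
order.

Both ideas have precedents. The orthogonality is that of Hoeffding's
work on $U$-statistics \cite{H48}. Our weight is a discrete analogue
of an iterated Wiener--It\^o integral, and Lemma~\ref{l:smooth} could
also be deduced from the Fock space isometry of the Poisson process
\cite[Theorem 1.1]{LP11}. For related smoothness estimates, see
\cite{R00}, \cite[Section 4.1]{R10} and \cite{ZH10}. Controlling a
signed exponential by a part of a compound Poisson law is a familiar
device; see, e.g., \cite[Section 4]{CJ26}, and \cite[Lemma 4.6]{R17}
for the term $H_1$.

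\subsection{Review of some known results}\label{s:review}

Let $d,n\in\mathbb N$ and let $e_1,\dots,e_d$ be the unit vectors of
$\X=\mathbb Z_+^d$. For $j\in\set n$ and $r\in\set d$, suppose that
\begin{equation}\label{e:disc}
p_j,q_{j,r}\in[0,1],\qquad \sum_{r=1}^dq_{j,r}=1,\qquad
\lambda_r=\sum_{j=1}^np_jq_{j,r}>0,
\end{equation}
and put $\lambda=\sum_jp_j$. We compare
\[
F=\prod_{j=1}^n\Bigl(\delta_0+p_j\sum_{r=1}^dq_{j,r}
(\delta_{e_r}-\delta_0)\Bigr)
\quad\text{and}\quad
G=\exp\Bigl(\sum_{r=1}^d\lambda_r(\delta_{e_r}-\delta_0)\Bigr).
\]

\subsubsection{The case $d=1$}
Le Cam \cite{LC60} showed that $\norm{F-G}\le2\sum_jp_j^2$. Barbour
and Hall \cite{BH84} proved that the right-hand side may be multiplied
by $\min\{1/\lambda,1\}$, and that the order is then correct.

\subsubsection{The case of arbitrary $d$}
Let $\beta_0=\sum_jp_j^2\min\{\sum_rq_{j,r}^2/\lambda_r,\,1\}$. With
Stein's method, Barbour \cite{B88} reached the order $\beta_0$ up to a
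factor logarithmic in $\lambda$. Roos \cite{R99} removed this factor
and obtained $\norm{F-G}\le17.6\,\beta_0$; see \cite{R07} for general
distributions. In \cite{R17}, the minimum was moved inside the sum
over $r$, which leads to the quantities
\begin{equation}\label{e:ab1}
\begin{split}
\alpha_1&=\sum_{j=1}^ng(2p_j)p_j^2\sum_{r=1}^dq_{j,r}
\min\Bigl\{\frac{q_{j,r}}{2^{3/2}\lambda_r},\,2\Bigr\},\\
\beta_1&=\sum_{j=1}^np_j^2\sum_{r=1}^dq_{j,r}
\min\Bigl\{\frac{q_{j,r}}{\lambda_r},\,1\Bigr\}.
\end{split}
\end{equation}
The following is Theorem 1.1 of \cite{R17}, with the constant $15.6$
lowered to $12.9$. It is the case $\ell=0$ of Corollary~\ref{c:mix}
below.

\begin{theorem}\label{t:intro}
We have $\norm{F-G}\le(4\ee+2)\beta_1\le12.9\,\beta_1$. If
$\alpha_1<2^{-3/2}$, then also
\[
\norm{F-G}\le\frac{2\alpha_1}{1-2^{3/2}\alpha_1}.
\]
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
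\section{Main results}\label{s:main}

From now on, $\X$ is arbitrary. Let $n\in\mathbb N$. For $j\in\set n$,
let $p_j\in[0,1]$ and $Q_j\in\mathcal F$, where
$\lambda=\sum_jp_j>0$. Put
\begin{gather*}
\mu_j=p_jQ_j,\qquad \mu=\sum_{j=1}^n\mu_j,\qquad R_j=[\mu_j],\qquad
V_j=(\delta_0+R_j)\ee^{-R_j}-\delta_0,\\
F=\prod_{j=1}^n(\delta_0+R_j),\qquad G=\ee^{[\mu]}.
\end{gather*}
For $k,\ell\in\{0,\dots,n\}$, define
\[
H_k=G\sum_{J\subseteq\set n:\,|J|=k}\ \prod_{j\in J}V_j,\qquad
G_\ell=\sum_{k=0}^\ell H_k .
\]
In particular, $G_0=G$. Since $\mu_j\le\mu$, the measure $\mu_j$ has a
$\mu$-density $\rho_j$ with values in $[0,1]$. Set
\begin{equation}\label{e:ab}
\alpha=\sum_{j=1}^ng(2p_j)\int\min\Bigl\{\frac{\rho_j}{2^{3/2}},\,
2p_j\Bigr\}\,\dd\mu_j,\qquad
\beta=\sum_{j=1}^n\int\min\{\rho_j,\,p_j\}\,\dd\mu_j .
\end{equation}

\begin{theorem}\label{t:alpha}
Let $\ell\in\{0,\dots,n\}$. If $\alpha<2^{-3/2}$, then
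\[
\norm{F-G_\ell}\le\frac{\sqrt{(2(\ell+1))!}}{(\ell+1)!}\,
2^{(\ell+1)/2}\,\frac{\alpha^{\ell+1}}{1-2^{3/2}\alpha}.
\]
\end{theorem}

The second bound requires no smallness condition.

\begin{theorem}\label{t:beta}
For every $\ell\in\{0,\dots,n\}$,
\[
\norm{F-G_\ell}\le C_\ell\,\beta^{\ell+1},\qquad\text{where }
C_\ell=4(\ell+1)\Bigl(\ee+\frac12\Bigr)^{\ell+1}.
\]
\end{theorem}

\begin{corollary}\label{c:mix}
Assume \eqref{e:disc}, and let $Q_j=\sum_{r=1}^dq_{j,r}U_r$ with
arbitrary $U_1,\dots,U_d\in\mathcal F$. Then Theorems \ref{t:alpha}
and \ref{t:beta} hold with $\alpha_1$ and $\beta_1$ from
\eqref{e:ab1} in place of $\alpha$ and $\beta$.
\end{corollary}

\begin{remark}\label{r:compare}
(a) The first bound in Corollary~\ref{c:mix} is Theorem 2.1 of
\cite{R17}. The second is Theorem 2.3 of \cite{R17} with $C_\ell$ in
place of the constant $c_\ell$ used there. If all $p_j$ are positive
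and $Q=\mu/\lambda$, then
$\rho_j=\frac{p_j}{\lambda}\frac{\dd Q_j}{\dd Q}$. Hence $\alpha$ and
$\beta$ are the quantities $\widetilde\alpha_1$ and
$\widetilde\beta_1$ of \cite[Corollary 2.7]{R17}, and our two theorems
give that corollary, again with $C_\ell$ in place of $c_\ell$.

(b) We recall the definition of $c_\ell$. Let
$\gamma=g(2)=(\ee^2+1)/2$, $D_1'=3.11$ and $D_k'=D_k(\gamma/2)^k$ for
$k\ge2$. Here $D_2,\dots,D_9$ are
\[
10.784,\ 21.721,\ 40.687,\ 74.672,\ 125.448,\ 186.872,\ 253.020,\
305.314,
\]
and $D_k=\sqrt{(2k)!}/k!$ for $k\ge10$. Put
\[
h_1(x)=\sum_{k>\ell}D_k'x^k,\qquad h_2(x)=2+\sum_{k=1}^\ell D_k'x^k .
\]
Then $c_\ell=h_2(x_\ell)/x_\ell^{\ell+1}$, where $x_\ell>0$ solves
$h_1(x_\ell)=h_2(x_\ell)$. The first values, rounded upwards, are as
follows.
\begin{center}
\begin{tabular}{c|ccccc}
$\ell$ & $0$ & $1$ & $2$ & $3$ & $4$\\ \hline
$c_\ell$, from \cite{R17} & $15.6$ & $113.0$ & $633.8$ & $3204.8$ &
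$15945.6$\\
$C_\ell$ & $12.9$ & $82.9$ & $400$ & $1717$ & $6905$
\end{tabular}
\end{center}
\end{remark}

The next proposition confirms that nothing is lost at any order. It
plays no part in the proofs of the theorems.

\begin{proposition}\label{p:const}
We have $C_\ell<c_\ell$ for all $\ell\ge0$, and $C_\ell/c_\ell\to0$
geometrically fast as $\ell\to\infty$.
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application in the Poisson point process approximation}
\label{s:pp}

Let $\X$ be the semigroup of point measures on a measurable space
$(S,\mathcal S)$, with the $\sigma$-algebra generated by the
evaluations $\chi\mapsto\chi(B)$, $B\in\mathcal S$. Consider
independent random variables $Z_j,X_j$ $(j\in\set n)$, where $Z_j$ is
Bernoulli with mean $p_j>0$ and $X_j$ takes values in $S$ and has
distribution $P^{X_j}$. Put $\eta_j=p_jP^{X_j}$ and
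$\eta=\sum_j\eta_j$. Let $\Xi=\sum_jZ_j\delta_{X_j}$, and let $\Pi$ be
a Poisson process with intensity measure $\eta$. We write
$d_{\mathrm{TV}}$ for one half of the norm distance.

\begin{proposition}\label{p:pp}
Define $\alpha$ and $\beta$ by \eqref{e:ab}, with $\eta_j$ and
$\dd\eta_j/\dd\eta$ in place of $\mu_j$ and $\rho_j$. Then
\[
d_{\mathrm{TV}}(P^\Xi,P^\Pi)\le(2\ee+1)\beta;\qquad
d_{\mathrm{TV}}(P^\Xi,P^\Pi)\le\frac{\alpha}{1-2^{3/2}\alpha}
\quad\text{if }\alpha<2^{-3/2}.
\]
\end{proposition}

This is Proposition 3.1 of \cite{R17}, with $2\ee+1<6.44$ in place of
$7.8$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}\label{s:proofs}

\subsection{Auxiliary norm estimates}

\begin{lemma}\label{l:smooth}
Let $\nu\neq0$ be a finite non-negative measure, and let
$\nu_1,\dots,\nu_m$ be measures with bounded $\nu$-densities
$f_1,\dots,f_m\ge0$. Then
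\[
\Norm{\ee^{[\nu]}\prod_{i=1}^m[\nu_i]}^2
\le m!\prod_{i=1}^m\int f_i\,\dd\nu_i .
\]
\end{lemma}

\begin{proof}
The case $m=0$ is trivial. Let $m\ge1$, $a=\nu(\X)$, and take an
integer $N>\max\{m,a\}$. Let $Z_r,X_r$ $(r\in\set N)$ be independent,
where $Z_r$ is Bernoulli with mean $a/N$ and $X_r$ has distribution
$\nu/a$. Put $Y_r=X_r$ if $Z_r=1$ and $Y_r=0$ otherwise, so that $Y_r$
has distribution $K=\delta_0+[\nu]/N$. The variables
$\xi_{i,r}=Z_rf_i(X_r)-\nu_i(\X)/N$ satisfy
\[
\E\xi_{i,r}=0,\qquad
\E\xi_{i,r}^2\le\frac1N\int f_i\,\dd\nu_i,\qquad
\E\bigl(\xi_{i,r}\mathbf 1_A(Y_r)\bigr)=\frac{W_i(A)}{N}
\quad(A\in\mathcal A),
\]
where $W_i=\nu_i-\nu_i(\X)K$. Set
\[
T=\sum_{1\le r_1<\dots<r_m\le N}\xi_{1,r_1}\cdots\xi_{m,r_m},\qquad
b=\binom Nm N^{-m}.
\]
For two different summands, some index $r$ occurs in exactly one of
them, so their product has mean zero. Hence
$\E T^2\le b\prod_i\int f_i\,\dd\nu_i$. By independence and
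commutativity, all summands contribute equally to
\[
\E\bigl(T\,\mathbf 1_A(Y_1+\dots+Y_N)\bigr)
=b\,(W_1\cdots W_mK^{N-m})(A).
\]
As a signed measure in $A$, the left-hand side has norm at most
$\E|T|$. Therefore
\[
\norm{W_1\cdots W_mK^{N-m}}^2\le\frac{\E T^2}{b^2}
\le\frac1b\prod_{i=1}^m\int f_i\,\dd\nu_i .
\]
Now let $N\to\infty$. Then $b\to1/m!$, and we have $W_i\to[\nu_i]$ and
$K^{N-m}=(\delta_0+[\nu]/N)^{N-m}\to\ee^{[\nu]}$ in norm.
\end{proof}

For $k\in\mathbb N$, let $\omega_k=((2k)!)^{1/(2k)}$. This is the
geometric mean of $1,\dots,2k$, so it increases with $k$. In
particular,
\begin{equation}\label{e:omega}
\omega_k\ge\sqrt2,\qquad \sqrt{(2m)!}\le\omega_k^m\quad(0\le m\le k).
\end{equation}

\begin{lemma}\label{l:Hk}
Let $k\in\set n$, $s\in[0,1)$ and
$w_s(p)=\int_0^1t\,\ee^{2p\max\{t-s,0\}}\,\dd t$. Then
\[
\norm{H_k}\le\frac1{k!}\Bigl(\sum_{j=1}^nw_s(p_j)
\int\min\Bigl\{\frac{\omega_k\rho_j}{1-s},\,8p_j\Bigr\}\,\dd\mu_j
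\Bigr)^k .
\]
\end{lemma}

\begin{proof}
Fix $J\subseteq\set n$ with $|J|=k$ and put $\nu=(1-s)\mu$. The
derivative of $(\delta_0+tR_j)\ee^{-tR_j}$ with respect to $t$ is
$-tR_j^2\ee^{-tR_j}$, so that
\[
V_j\ee^{sR_j}=-R_j^2\int_0^1t\,\ee^{(s-t)R_j}\,\dd t .
\]
The measure $\ee^{(s-t)R_j}$ belongs to $\mathcal F$ if $t\le s$, and
has norm at most $\ee^{2p_j(t-s)}$ if $t>s$. Thus the integral has
norm at most $w_s(p_j)$. Since
$G=\ee^{[\nu]}\prod_{j=1}^n\ee^{sR_j}$ and the factors with
$j\notin J$ have norm one, we get
\begin{equation}\label{e:absorb}
\Norm{G\prod_{j\in J}V_j}\le
\Norm{\ee^{[\nu]}\prod_{j\in J}R_j^2}\ \prod_{j\in J}w_s(p_j).
\end{equation}

The function $f_j=\rho_j/(1-s)$ is a $\nu$-density of $\mu_j$. Let
$\mu_j'$ be the restriction of $\mu_j$ to $\{\omega_kf_j\le8p_j\}$,
let $\mu_j''=\mu_j-\mu_j'$, and put
\[
a_j=\omega_k\int f_j\,\dd\mu_j',\qquad b_j=8p_j\,\mu_j''(\X).
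\]
Then $a_j+b_j=\int\min\{\omega_kf_j,8p_j\}\,\dd\mu_j$. Moreover,
\[
R_j^2=[\mu_j']^2+B_j,\qquad B_j=[\mu_j'']\,(R_j+[\mu_j']),\qquad
\norm{B_j}\le2\mu_j''(\X)\cdot4p_j=b_j .
\]
For $I\subseteq J$, apply Lemma~\ref{l:smooth} with each $\mu_j'$,
$j\in I$, taken twice. In view of \eqref{e:omega},
\[
\Norm{\ee^{[\nu]}\prod_{j\in I}[\mu_j']^2}
\le\sqrt{(2|I|)!}\,\prod_{j\in I}\int f_j\,\dd\mu_j'
\le\prod_{j\in I}a_j .
\]
Multiplying out, we find
\begin{equation}\label{e:split}
\Norm{\ee^{[\nu]}\prod_{j\in J}R_j^2}
\le\sum_{I\subseteq J}\ \prod_{j\in I}a_j\prod_{j\in J\setminus I}b_j
=\prod_{j\in J}(a_j+b_j).
\end{equation}
Insert \eqref{e:split} in \eqref{e:absorb} and sum over $J$, using
that $\sum_{|J|=k}\prod_{j\in J}z_j\le(\sum_jz_j)^k/k!$ for
$z_1,\dots,z_n\ge0$.
\end{proof}

\subsection{Remaining proofs}

Expanding $F=G\prod_{j=1}^n(\delta_0+V_j)$ gives
\begin{equation}\label{e:exp}
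F-G_\ell=\sum_{k=\ell+1}^nH_k .
\end{equation}
We write $L=\ell+1$ and $\kappa_k=\sqrt{(2k)!}/(2^kk!)$. Note that
$\kappa_k=(\omega_k/2)^k/k!$ for $k\ge1$. The sequence $(\kappa_k)$
decreases from $\kappa_0=1$, because
$\kappa_{k+1}^2/\kappa_k^2=(2k+1)/(2k+2)$.

\begin{proof}[Proof of Theorem \ref{t:alpha}]
Take $s=0$ in Lemma~\ref{l:Hk}. We have $w_0(p)=g(2p)/2$ and, since
$\omega_k\ge\sqrt2$,
\[
\min\{\omega_k\rho_j,\,8p_j\}
\le2^{3/2}\omega_k\min\{2^{-3/2}\rho_j,\,2p_j\}.
\]
Hence $\norm{H_k}\le\kappa_k(2^{3/2}\alpha)^k$. By \eqref{e:exp},
\[
\norm{F-G_\ell}\le\kappa_L\,
\frac{(2^{3/2}\alpha)^L}{1-2^{3/2}\alpha},
\]
which is the asserted bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:beta}]
Take $s=\frac12$ in Lemma~\ref{l:Hk} and put $y=(\ee+\frac12)\beta$.
We have
\[
w_{1/2}(p_j)\le\frac18+\int_{1/2}^1t\,\ee^{2t-1}\,\dd t
=\frac14\Bigl(\ee+\frac12\Bigr)
\]
and
$\min\{2\omega_k\rho_j,8p_j\}\le\max\{2\omega_k,8\}\min\{\rho_j,p_j\}$.
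Consequently,
\[
\norm{H_k}\le\max\Bigl\{\kappa_k,\,\frac{2^k}{k!}\Bigr\}\,y^k\le2y^k
\qquad(k\in\set n).
\]
If $y\le1-\frac1{2L}$, then \eqref{e:exp} yields
$\norm{F-G_\ell}\le2y^L/(1-y)\le4Ly^L$. Otherwise, Bernoulli's
inequality gives $y^i\ge\frac12$ for $i\in\set L$, and so
\[
\norm{F-G_\ell}\le\norm F+\norm G+\sum_{k=1}^\ell\norm{H_k}
\le2\sum_{k=0}^\ell y^k=2y^L\sum_{i=1}^Ly^{-i}\le4Ly^L .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:mix}]
If $\X=\mathbb Z_+^d$ and $U_r=\delta_{e_r}$, then
$\rho_j(e_r)=p_jq_{j,r}/\lambda_r$, whence $\alpha=\alpha_1$ and
$\beta=\beta_1$. For general $\X$ and $U_r$, consider the map
\[
W\mapsto\sum_{m\in\mathbb Z_+^d}W(\{m\})\,U_1^{m_1}\cdots U_d^{m_d}
\]
from the finite signed measures on $\mathbb Z_+^d$ to $\mathcal M$. It
is a unital algebra homomorphism, does not increase norms, and sends
$\delta_{e_r}$ to $U_r$. It therefore carries the measure $F-G_\ell$
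of the special case to that of the general case, and the bounds
persist.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:const}]
The function $h_1(x)/x^L$ is non-decreasing, $h_2(x)/x^L$ is
decreasing, and both equal $c_\ell$ at $x_\ell$. Hence
\[
c_\ell\ge\min\{h_1(x),h_2(x)\}/x^L\qquad(x>0).
\]
We use that $D_2'>47$, $D_3'>200$ and $D_4'>787$. For $\ell=0$ and
$x=0.15$, three terms show that $h_1(x)>2$, so $c_0>13>C_0$. For
$\ell=1$ and $x=\frac16$, we get $h_1(x)>2.8$ and $h_2(x)>2.5$, so
$c_1>90>C_1$.

For $\ell\ge2$, take $x=1/\gamma$. Then $h_1(x)=\infty$, since
$D_k'x^k=\kappa_k\ge(2k+1)^{-1/2}$ for $k\ge10$. Thus
\[
c_\ell\ge\gamma^L\Bigl(2+\frac{3.11}{\gamma}
+\sum_{k=2}^\ell\frac{D_k}{2^k}\Bigr).
\]
This gives $c_2>401>C_2$ and, for $\ell\ge3$, $c_\ell>8\gamma^L$. Both
assertions now follow from
\[
C_\ell/\gamma^L<4L\,(0.77)^L\le\frac{4}{\ee\log(1/0.77)}<6 .\qedhere
\]
\end{proof}

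\begin{proof}[Proof of Proposition \ref{p:pp}]
Let $\tau(x)=\delta_x$ for $x\in S$, and let $Q_j$ be the distribution
of $\tau(X_j)$. Then $F=P^\Xi$ and $G=P^\Pi$, and $\mu_j$ is the image
of $\eta_j$ under $\tau$. Every $B\in\mathcal S$ equals $\tau^{-1}(A)$
with $A=\{\chi\in\X:\chi(B)=1\}$, so that
\[
\int_B\rho_j\circ\tau\,\dd\eta=\int_A\rho_j\,\dd\mu=\mu_j(A)
=\eta_j(B).
\]
Thus $\rho_j\circ\tau$ is a version of $\dd\eta_j/\dd\eta$, and the
two definitions of $\alpha$ and $\beta$ agree. It remains to apply
Theorems \ref{t:alpha} and \ref{t:beta} with $\ell=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
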